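\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\dFDR}{\mathrm{FDR}_{\mathrm{dir}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title{The Benjamini--Hochberg Procedure for Pairwise Comparisons\\ in Unbalanced Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BY01}, Benjamini and Yekutieli asked whether the Benjamini--Hochberg (BH) procedure controls the false discovery rate (FDR) for all pairwise comparisons of $k$ normal means. We answer the large $k$ form of this question for every one-way layout, however unbalanced. At a fixed level $\alpha$, the FDR is at most $\pi_0\alpha+O(k^{-1/50})$, uniformly in the means and the sample sizes, where $\pi_0$ is the proportion of tied pairs. The directional FDR is at most $(1+\pi_0)\alpha/2+O(k^{-1/50})$, which confirms in the limit the $\alpha/2$ bound proposed by Williams, Jones and Tukey. The limiting worst cases are exactly $\alpha$ and, for distinct means, $\alpha/2$. For correlated means, the FDR bound is false even in the limit. We do not remove the error term, so the question for independent means and fixed $k$ is not settled here.
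\end{abstract}

\section{Introduction}

Comparing each of many states, schools or treatments with all the others is a basic multiple testing problem, and the groups being compared often have very different sample sizes. Williams, Jones and Tukey \cite{WJT} advocated the BH procedure \cite{BH} for this problem, with state-by-state comparisons of educational achievement as their example. Their case for its validity rested on simulation. The comparisons are dependent in a way that the standard FDR theorems do not cover.

\subsection{Background on the BH procedure for pairwise comparisons}

Let $X_i\sim N(\mu_i,\sigma_i^2)$, $1\le i\le k$, be independent with $\sigma_i>0$, and put
\[
m=\binom k2,\qquad d_{ij}=(\sigma_i^2+\sigma_j^2)^{1/2},\qquad Z_{ij}=\frac{X_i-X_j}{d_{ij}} .
\]
We write $\phi$ and $\Pb$ for the standard normal density and upper tail. If the variances are known, the $m$ p-values are $2\Pb(|Z_{ij}|)$. In the studentized case, $\sigma_i^2=\sigma^2/n_i$, and $\sigma$ is estimated by $\sigma S$, where $\nu S^2\sim\chi^2_\nu$ is independent of $X$. The p-values are then the two-sided $t_\nu$ p-values of $Z_{ij}/S$.

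Let $R$ be the largest $r\ge0$ such that at least $r$ p-values are at most $\alpha r/m$. For each pair with p-value at most $\alpha R/m$, the BH procedure declares that the group with the larger observation has the larger mean. We define
\[
\FDR=E\frac{\#\{\text{declarations on pairs with }\mu_i=\mu_j\}}{R\vee1},\qquad
\dFDR=E\frac{\#\{\text{false declarations}\}}{R\vee1}.
\]
The second quantity counts errors of sign as well. Let $\pi_0$ be the proportion of pairs with $\mu_i=\mu_j$.

The main result of \cite{BY01} is that $\FDR\le\pi_0\alpha$ under positive regression dependence. Pairwise differences do not have this property, and their case is posed in \cite{BY01} as an open question. The general bound proved there is $\pi_0\alpha\sum_{r\le m}1/r$, which grows like $\log k$. The companion conjecture, from \cite{WJT}, is that $\dFDR\le\alpha/2$ when the means are distinct.

Later work obtained control by changing the procedure \cite{Yek,FL}. Asymptotic results for the unmodified procedure under weak dependence, such as \cite{STS}, require a nonvanishing proportion of rejections and are not uniform in the means. Normality alone is not enough, since Dobriban \cite{Dob} recently showed that BH can exceed its level for correlated two-sided normal tests. Under the complete null, validity for general normal correlations is open; see \cite{Zhang}. For the familywise error rate, the problem of unequal sample sizes was solved by Hayter \cite{Hay}.

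\subsection{The difficulty in unbalanced designs}

The usual proof of FDR control shows that making one statistic more significant cannot reduce $R$. This fails here. Increasing $X_i-X_j$ moves $X_i$ toward the groups above it, so some rejections are lost, and each loss can set off further losses through the threshold.

There is also no slack to absorb this effect. When the variances differ widely, all comparisons of a group with more precise groups are nearly identical, and the FDR under the complete null comes arbitrarily close to $\alpha$ (Proposition \ref{prop:sharp}). A single group can then produce all the rejections, so no law of large numbers is available.

We remove the offending comparisons from the rejection count, which restores monotonicity, and show that the removal rarely changes a decision. If a group resembles many others in mean and variance, the decision changes only when its observation falls in a short interval. If it does not, we compare it with groups of other variances and show that the decision changes for only a few of them.

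\subsection{A uniform FDR bound}

\begin{thm}\label{thm:main}
Fix $\alpha\in(0,1)$. There is a constant $C$, depending only on $\alpha$, such that for every $k\ge 2$, all means and all variances,
\begin{equation}\label{eq:main}
\FDR\le\pi_0\alpha+Ck^{-1/50},\qquad \dFDR\le\frac{1+\pi_0}{2}\,\alpha+Ck^{-1/50}.
\end{equation}
This holds for known variances, and in the studentized case whenever $\nu\ge\sqrt k$. Moreover,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\ \sup_{\mu,\sigma}\ \FDR=\alpha,\qquad
\lim_{k\to\infty}\ \sup_{\mu\ \mathrm{distinct},\ \sigma}\ \dFDR=\frac\alpha2 .
\end{equation}
\end{thm}

The condition on $\nu$ holds for the pooled variance estimate if every group has at least two observations. Note that $\pi_0$ is at most the largest fraction of groups sharing one mean. Hence $\FDR\le\alpha$ holds exactly whenever this fraction is at most $1-Ck^{-1/50}/\alpha$. Closer to the complete null, the theorem gives control only up to the error term. The constant $C$ produced by the proof is very large.

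Section \ref{sec:mono} introduces the monotone count and reduces \eqref{eq:main} to two remainder estimates. Section \ref{sec:ex} gives the lower bounds in \eqref{eq:limit} and shows that independence cannot be dropped. The remainder estimates are proved in Section \ref{sec:rem}.

\section{A monotone rejection count}\label{sec:mono}

In the proof of \eqref{eq:main} we may assume that $k$ exceeds a constant depending on $\alpha$. The positive constants $c,C$ depend only on $\alpha$, and $A\lesssim B$ means $A\le C(\log k)^CB$. We use the standard bounds
\begin{equation}\label{eq:tail}
\Pb(w)\le\Pb(v)e^{-(w^2-v^2)/2},\qquad \phi(v)\le(1+v)\Pb(v),\qquad 0\le v\le w .
\end{equation}

\subsection{Critical values and a reduction}

We call a sequence $u_1>\dots>u_m>0$ \emph{admissible} if the numbers $t_r=2\Pb(u_r)$ satisfy
\[
\Big|\frac{mt_r}{\alpha r}-1\Big|\le k^{-1/5},\qquad 1\le r\le m .
\]
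With known variances, the critical values for $|Z_{ij}|$ are admissible. In the studentized case they are $u_r=Sq_r$, where $q_r$ is the upper $\alpha r/(2m)$ quantile of $t_\nu$.

\begin{lem}\label{lem:stud}
If $\nu\ge\sqrt k$, then $(Sq_r)$ is admissible with probability at least $1-2\exp(-k^{1/18}/8)$.
\end{lem}

The proof is in Appendix A. After conditioning on $S$, we may therefore work with a fixed admissible sequence. Put $u_0=\infty$ and
\[
N(r)=\#\{(g,l):Z_{gl}\ge u_r\},\qquad R=\max\{r\ge0:N(r)\ge r\}.
\]
Pairs are ordered from now on. Since $N$ is nondecreasing and at most $m$,
\begin{equation}\label{eq:fix}
N(R)=R,\qquad N(r)\le r\quad\text{for } r\ge R .
\end{equation}
Let $\cE$ be any set of ordered pairs $e=(i,j)$ with $i\ne j$ and $\mu_i\le\mu_j$. We will prove
\begin{equation}\label{eq:goal}
E\sum_{e\in\cE}\frac{\one\{Z_e\ge u_R\}}{R\vee1}\le\frac{\alpha|\cE|}{2m}+Ck^{-1/50}.
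\end{equation}
The $2\pi_0m$ ordered ties give the first bound in \eqref{eq:main}. The set of all $(1+\pi_0)m$ pairs with $\mu_i\le\mu_j$ gives the second.

\subsection{The sum and the difference of a pair}

For $e=(i,j)\in\cE$, define
\[
N_e^+(r)=\#\{(g,l):Z_{gl}\ge u_r,\ g\ne j,\ l\ne i\},\qquad R_e^+=\max\{r\ge0:N_e^+(r)\ge r\}.
\]
This count omits the comparisons that place a group above $i$ or below $j$. Clearly $R_e^+\le R$.

\begin{prop}\label{prop:mono}
For every $e\in\cE$,
\[
E\,\frac{\one\{Z_e\ge u_{R_e^+}\}}{R_e^+\vee1}\le(1+k^{-1/5})\frac{\alpha}{2m}.
\]
\end{prop}

\begin{proof}
The weighted sum $U=(\sigma_j^2X_i+\sigma_i^2X_j)/d_{ij}^2$ is uncorrelated with $X_i-X_j$, and hence independent of $Z_e$. Condition on $U$ and on the other $k-2$ observations. Then $Z_e$ is normal with variance one and nonpositive mean, and
\[
X_i=U+\sigma_i^2Z_e/d_{ij},\qquad X_j=U-\sigma_j^2Z_e/d_{ij}.
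\]
Every statistic entering $N_e^+$ is nondecreasing in $Z_e$, and so is $R_e^+$.

The rest is the standard argument for monotone thresholds \cite{BY01,BR}. Suppose that the set of values of $Z_e$ for which $Z_e\ge u_{R_e^+}$ is nonempty, and let $r_0\ge1$ be the least value of $R_e^+$ on it. By monotonicity the set is contained in $[u_{r_0},\infty)$. The conditional expectation is thus at most $t_{r_0}/(2r_0)$.
\end{proof}

\paragraph{The remainder}
Let $B_e=\{u_R\le Z_e<u_{R_e^+}\}$ be the event that $e$ is declared only because of the omitted comparisons. Then
\begin{equation}\label{eq:split}
\frac{\one\{Z_e\ge u_R\}}{R\vee1}\le\frac{\one\{Z_e\ge u_{R_e^+}\}}{R_e^+\vee1}+\frac{\one_{B_e}}{R\vee1}.
\end{equation}
By the definition of $R_e^+$, on $B_e$ we have
\begin{equation}\label{eq:crit}
N_e^+(r)<r\qquad\text{for every $r$ with } Z_e\ge u_r .
\end{equation}

\begin{prop}\label{prop:rem}
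Let $r_*=mk^{-0.45}$. Then
\begin{align}
\sum_{e\in\cE}E\big[R^{-1}\one_{B_e};\,1\le R\le r_*\big]&\lesssim k^{-0.022},\label{eq:few}\\
\sum_{e\in\cE}E\big[R^{-1}\one_{B_e};\,R>r_*\big]&\lesssim k^{-0.05}.\label{eq:many}
\end{align}
\end{prop}

Summing \eqref{eq:split} over $\cE$ and applying the two propositions gives \eqref{eq:goal}, and hence \eqref{eq:main}.

\section{Examples with widely separated variances}\label{sec:ex}

In both examples we use the following observation. If the p-values converge and none of the limits equals a critical value, then the BH rejection set is eventually constant. Expected error proportions then converge by dominated convergence.

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
For every $k\ge2$, the two suprema in \eqref{eq:limit} are at least $\alpha$ and $\alpha/2$.
\end{prop}

\begin{proof}
Let $X_i=\lambda^iY_i$ with $Y_i$ independent standard normal, and let $\lambda\to\infty$. Then $Z_{ij}\to Y_i$ for $i>j$. In the limit, BH is applied to a list in which $P_i=2\Pb(|Y_i|)$ appears $i-1$ times.

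For $i\ge2$, let $R_i$ be the number of rejections when $P_i$ is replaced by $0$. Then $P_i$ is rejected exactly when $P_i\le\alpha R_i/m$, and in that case $R=R_i$. Since $R_i$ is independent of $P_i$, the limiting FDR is $\sum_i(i-1)\alpha/m=\alpha$.

Now fix $\lambda$, add the means $\mu_i=\epsilon i$, and let $\epsilon\downarrow0$. By the symmetry $X\mapsto-X$ of the null model, $\dFDR$ tends to half of the null FDR. This gives the second bound. In the studentized case, take $n_i=2\lambda^{2(k-i)}$ with $\lambda$ an integer. Then $\nu\to\infty$ and the limits are the same.
\end{proof}

Together with \eqref{eq:main}, this proves \eqref{eq:limit}.

\subsection{Correlated means}

Suppose now that $X$ is normal with a known covariance matrix, and that each difference is divided by its own standard deviation.

\begin{prop}\label{prop:corr}
Let $(Y_1,\dots,Y_n)$ be normal with unit variances, and let $q$ be the FDR of level $\alpha$ BH for the two-sided tests of $EY_l=0$. For every $\epsilon>0$ and all large $k$, there is a nonsingular normal vector $X\in\mathbb R^k$ whose pairwise comparisons have $\FDR\ge q-\epsilon$.
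\end{prop}

\begin{proof}
List the null coordinates of $Y$ first. Put $a(i)=\lceil ni^2/k^2\rceil$ and $X_i=\lambda^i(Y_{a(i)}+W_i/\lambda)$, where the $W_i$ are further independent standard normals. Let $\lambda\to\infty$. For $i>j$, the standardized difference tends to $Y_{a(i)}$, and for large $\lambda$ the pair is tied exactly when $EY_{a(i)}=0$.

In the limit, the p-value $P_l$ of $Y_l$ fills a fraction $w_l$ of the list, and $w_l\to1/n$ as $k\to\infty$. The rejected coordinates form the union of all sets $A$ with $\max_{l\in A}P_l\le\alpha\sum_{l\in A}w_l$. Almost surely, this union is the BH rejection set for $Y$ once $k$ is large. The FDR therefore tends to $q$.
\end{proof}

By \cite[Theorem 1]{Dob}, there are a level $\alpha$ and a normal vector $Y$ with $q>\alpha$. Hence the FDR bound of Theorem \ref{thm:main} is false for correlated means.

\section{Analysis of the remainder}\label{sec:rem}

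\subsection{Few rejections}

We prove \eqref{eq:few}. Let $\rho<2r_*$ be a power of two, and put
\[
I=(\rho/2,\rho]\cap\mathbb Z,\quad u=u_\rho,\quad t=t_\rho,\quad h=k^{-1/40},\quad K=kh,\quad \Lambda=\rho/K .
\]
Then $k^2t$ and $\rho$ agree up to constant factors, $t\le Ck^{-0.45}$, and $\Lambda\le K$. By \eqref{eq:tail}, $u$ is of order $\sqrt{\log k}$, we have $t\le e^{-u^2/2}\lesssim t$, and $u\le u_r\le u+1$ for $r\in I$. There are $O(\log k)$ values of $\rho$, so it suffices to show
\begin{equation}\label{eq:block}
\sum_{e\in\cE}P(B_e,\ R\in I)\lesssim k^{-0.022}\,k^2t .
\end{equation}
Replacing $X$ by $-X$ and reversing every pair preserves these events. We may thus assume that $\sigma_i\ge\sigma_j$ for all $e=(i,j)\in\cE$.

Let $\cG_r$ be the graph on the groups whose edges are the pairs with $|Z_{gl}|\ge u_r$. Write $N_{-i}(r)$ for the number of its edges that avoid $i$, and $N_{-ij}(r)$ for the number that avoid both $i$ and $j$.

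\begin{lem}\label{lem:graph}
In any graph, at most $1+6K$ vertices both have degree greater than $\Lambda$ and are avoided by at most $\rho$ edges.
\end{lem}

\begin{proof}
If there are two such vertices, every edge except the one joining them avoids one of the two. The graph then has at most $2\rho+1\le3\rho$ edges, so at most $6\rho/\Lambda$ vertices have degree greater than $\Lambda$.
\end{proof}

\paragraph{The omitted comparisons}
For $e=(i,j)$, let
\[
L_e=\#\{l\ne i,j:Z_{li}\ge u\},\qquad L_e'=\#\{l\ne i,j:Z_{jl}\ge u\}.
\]
On $B_e\cap\{R\in I\}$, \eqref{eq:fix} and \eqref{eq:crit} give $Z_e\ge u$, $N(\rho)\le\rho$ and $L_e+L_e'\ge1$.

The event $\{N_{-ij}(\rho)\le\rho,\ L_e>\Lambda\}$ is decreasing in $X_i$ and does not involve $X_j$. The event $\{Z_e\ge u\}$ is increasing in $X_i$ and involves only $X_i$ and $X_j$. Chebyshev's association inequality in the variable $X_i$, followed by independence, gives
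\[
P(Z_e\ge u,\ N_{-ij}(\rho)\le\rho,\ L_e>\Lambda)\le\frac t2\,P(N_{-ij}(\rho)\le\rho,\ L_e>\Lambda).
\]
For fixed $j$, the probabilities on the right sum over $i$ to at most $1+6K$, by Lemma \ref{lem:graph} applied to $\cG_\rho$ with $j$ deleted. The same argument applies to $L_e'$, with the roles of $i$ and $j$ exchanged. Thus the outcomes with $L_e\vee L'_e>\Lambda$ contribute at most $kt(1+6K)\le 7hk^2t$ to \eqref{eq:block}. If $\Lambda<1$ there are no other outcomes, so we assume $\Lambda\ge1$.

Define
\[
M_i(r)=N_{-i}(r)+\#\{g:Z_{ig}\ge u_r\},\qquad
\Gamma_e=\max\{M_i(r)-r:\ r\in I,\ Z_e\ge u_r\},
\]
with $\max\emptyset=-\infty$. On the remaining outcomes, $M_i(R)\ge N(R)-L_e\ge R-\Lambda$. Also, by \eqref{eq:crit}, every $r$ in the maximum satisfies $M_i(r)\le N_e^+(r)+L_e'<r+\Lambda$. The remaining outcomes therefore lie in
\[
A_e=\{|\Gamma_e|\le\Lambda,\ N_{-i}(\rho)\le\rho\}\subset\{Z_e\ge u\},
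\]
and it remains to bound $\sum_eP(A_e)$.

Divide the parameter space into the cells
\[
1.01^s\le\sigma<1.01^{s+1},\qquad n\,1.01^s\le\mu<(n+1)1.01^s,\qquad s,n\in\mathbb Z .
\]
Call a group \emph{crowded} if its cell contains more than $K$ groups.

\paragraph{Crowded groups}
Let $e=(i,j)$ with $i$ crowded. We show that
\begin{equation}\label{eq:crowd}
P(A_e)\lesssim k^{-0.022}t .
\end{equation}
Put $y=(X_i-\mu_i)/\sigma_i$ and $y'=(\mu_j-X_j)/\sigma_j$. Put also $a=\sigma_i/d_{ij}\ge2^{-1/2}$ and $b=\sigma_j/d_{ij}\le2^{-1/2}$. The variables $\xi=ay+by'$ and $\xi'=by-ay'$ are independent standard normals, with $Z_e\le\xi$ and $y=a\xi+b\xi'$.

If $Z_e\ge u$ and $y<0.55u$, then $\xi\ge u$ and $\xi'\le-(a-0.55)u/b\le-0.222u$. Hence
\begin{equation}\label{eq:yrange}
P\big(Z_e\ge u,\ y\notin[0.55u,1.1u]\big)\le\Pb(u)\Pb(0.222u)+\Pb(1.1u)\lesssim t^{1.049}\lesssim k^{-0.022}t .
\end{equation}

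Now regard $y\in[0.55u,1.1u]$ as a free variable. Let $g\ne i$ lie in the cell of $i$, and let $r\in I$. Then $Z_{ig}\ge u_r$ exactly when
\[
\frac{X_g-\mu_g}{\sigma_g}\le w(y):=\frac{\mu_i-\mu_g+\sigma_iy-u_rd_{ig}}{\sigma_g}.
\]
Here $|\mu_i-\mu_g|\le\sigma_g$, $1/1.01\le\sigma_i/\sigma_g\le1.01$ and $1.407\le d_{ig}/\sigma_g\le1.422$. It follows that $-0.9u\le w(y)\le0$ for large $k$.

Place a grid of spacing $h$ on $[0.55u,1.1u]$. As $y$ crosses one grid interval, each such $g$ is newly counted in $M_i(r)$ with probability at least $h\phi(0.9u)/1.01\ge cht^{0.81}$, independently over $g$. Since $\Lambda\le Ckt/h$, the expected number of new counts is at least
\[
cKht^{0.81}\ge ch^3t^{-0.19}\Lambda\ge ck^{0.01}\Lambda .
\]
We apply the Chernoff bound and take a union over the grid intervals and over $r\in I$. Outside an event of probability at most $k^3\exp(-ck^{0.01})$, which does not involve $X_i$, every $M_i(r)$ increases by more than $2\Lambda$ across every grid interval.

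Fix the observations other than $X_i$ outside this event. Both $M_i(r)$ and the set of $r$ in the definition of $\Gamma_e$ increase with $y$. So the values $y\in[0.55u,1.1u]$ with $|\Gamma_e|\le\Lambda$ form a set of diameter at most $2h$. If this set is nonempty, let $y_0$ be its infimum. Then $Z_e\ge u$ for all $y\ge y_0$, and the conditional probability of the set is at most
\[
2h\phi(y_0)\le2h(1+1.1u)\Pb(y_0)\le2h(1+1.1u)\,P(Z_e\ge u\mid X_j).
\]
The expectation of the last term is $\lesssim ht$. With \eqref{eq:yrange}, this proves \eqref{eq:crowd}.

\paragraph{Groups that are not crowded}
Fix $j$. We show that
\begin{equation}\label{eq:sparse}
\sum_{i\text{ not crowded},\ (i,j)\in\cE}P(A_{(i,j)})\lesssim k^{-0.022}kt .
\end{equation}
If $\mu_j-\mu_i>0.1ud_{ij}$, then $P(Z_{ij}\ge u)\le\Pb(1.1u)\lesssim t^{1.21}$, and these terms are negligible. Let $\cP$ be the set of the other indices $i$ in the sum.

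For each $s$, the members of $\cP$ with $1.01^s\le\sigma_i<1.01^{s+1}$ have means within $0.15u\,1.01^s$ of $\mu_j$. They lie in at most $u$ cells, each holding at most $K$ groups. Consequently,
\begin{equation}\label{eq:thin}
\#\{i\in\cP:\sigma\le\sigma_i\le k^4\sigma\}\lesssim K\qquad\text{for every }\sigma>0 .
\end{equation}
In particular, the members with $\sigma_i<k\sigma_j$ contribute $\lesssim Kt$. Let $\cP'$ be the remaining members, listed in order of increasing $\sigma_i$.

Call $g$ \emph{typical} if $|X_g-\mu_g|\le\sigma_g$, which has probability above $0.68$. Let $\Omega$ be the event that $|X_j-\mu_j|\le\sqrt k\,\sigma_j$ and that, in every run of at least $\sqrt k$ consecutive members of $\cP'$, at least half are typical. Hoeffding's inequality gives $P(\Omega^c)\le Ck^2e^{-c\sqrt k}$.

To compare different $i$ on one sample, let $X^{i,z}$ be the vector $X$ with $X_i$ replaced by $X_j+\sigma_iz$. By independence,
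\begin{equation}\label{eq:resample}
P(A_{(i,j)})=E\int\one\{X^{i,z}\in A_{(i,j)}\}\,\phi\Big(z+\frac{X_j-\mu_i}{\sigma_i}\Big)dz .
\end{equation}
In $X^{i,z}$ the statistic of $(i,j)$ equals $z\sigma_i/d_{ij}$, so only $z\ge u$ contributes. On $\Omega$, for such $z$ and for $i\in\cP'$, the density in \eqref{eq:resample} is at most $\phi(z-k^{-1/2})$. On $[u,\infty)$, both the maximum and the integral of this function are $\lesssim t$.

Call $z\in[u,1.1u]$ \emph{regular} if it lies in none of the intervals $[u_r,u_r+k^{-3}]$. The values $z\ge u$ that are not regular contribute $\lesssim t^{1.21}+t/k$ for each $i$. Thus \eqref{eq:sparse} will follow once we show that, on $\Omega$ and for regular $z$,
\begin{equation}\label{eq:count}
\#\{i\in\cP':X^{i,z}\in A_{(i,j)}\}\lesssim K .
\end{equation}

Every $i$ counted in \eqref{eq:count} has $N_{-i}(\rho)\le\rho$ in the original sample $X$. By Lemma \ref{lem:graph}, after discarding at most $1+6K$ of them, we may assume that they have degree at most $\Lambda$ in the graph $\cG_\rho$ of $X$. Using the original sample, define
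\begin{align*}
n(\sigma,r)&=\#\big\{g\le k:\ X_g-X_j\le\sigma z-u_r(\sigma^2+\sigma_g^2)^{1/2}\big\},\\
G_i&=\max\{N(r)-r+n(\sigma_i,r):\ r\in I,\ z\sigma_i/d_{ij}\ge u_r\}.
\end{align*}
The value of $M_i(r)$ at $X^{i,z}$ is $N_{-i}(r)+n(\sigma_i,r)$, less one if $g=i$ is counted in $n(\sigma_i,r)$. Since $0\le N(r)-N_{-i}(r)\le\Lambda$ and $\Lambda\ge1$, every retained index satisfies $-\Lambda\le G_i\le3\Lambda$.

Let $i$ and $i'$ be the first and last retained indices, and let $r$ attain $G_i$. As $\sigma_i/d_{ij}\le\sigma_{i'}/d_{i'j}$, this $r$ is also allowed in $G_{i'}$. Therefore
\begin{equation}\label{eq:incr}
n(\sigma_{i'},r)-n(\sigma_i,r)\le G_{i'}-G_i\le4\Lambda .
\end{equation}
We have $z\ge u_r$, and so $z>u_r+k^{-3}$ by regularity. In particular, each threshold $\sigma z-u_r(\sigma^2+\sigma_g^2)^{1/2}$ increases with $\sigma$.

Take a typical $g\in\cP'$ with $\sigma_i\le\sigma_g\le\sigma_{i'}/k^4$. Since $\sigma_g\ge k\sigma_j$, on $\Omega$ we have
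\[
-(0.101u+2)\sigma_g\le X_g-X_j\le2\sigma_g .
\]
The threshold for $g$ at $\sigma=\sigma_i$ is at most its value at $\sigma=\sigma_g$, namely $\sigma_g(z-\sqrt2u_r)\le-0.3u\sigma_g$. The threshold at $\sigma=\sigma_{i'}$ is at least $\sigma_{i'}(z-u_r)-u_r\sigma_g\ge(k-u_r)\sigma_g$. So $g$ is counted in $n(\sigma_{i'},r)$ but not in $n(\sigma_i,r)$.

By \eqref{eq:incr} there are at most $4\Lambda$ such $g$. The members of $\cP'$ from $i$ onward with $\sigma_g\le\sigma_{i'}/k^4$ form a run, so on $\Omega$ there are at most $\max(8\Lambda,\sqrt k)\le8K$ of them. The other members between $i$ and $i'$ number $\lesssim K$ by \eqref{eq:thin}. This proves \eqref{eq:count}, and hence \eqref{eq:sparse}.

Summing \eqref{eq:crowd} over $e$ and \eqref{eq:sparse} over $j$ gives \eqref{eq:block}. This completes the proof of \eqref{eq:few}. \qed

\subsection{Many rejections}

For \eqref{eq:many} we use a quantitative form of the fixed point description of the BH threshold in \cite{GW}. With $\delta_{ij}=(\mu_i-\mu_j)/d_{ij}$, define
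\[
\ell(z)=\frac1m\sum_{i<j}\cosh(\delta_{ij}z)e^{-\delta_{ij}^2/2},\qquad
f(v)=\frac1{\Pb(v)}\int_v^\infty\ell(z)\phi(z)\,dz .
\]
Then $EN(r)=mt_rf(u_r)$. The following lemma is proved in Appendix B.

\begin{lem}\label{lem:slope}
The function $f$ is nondecreasing on $[0,\infty)$. Wherever $f(v)\ge\alpha^{-1/2}$,
\[
\frac{d\log f(v)}{d\log\Pb(v)}\le-\frac{c}{(1+v)^2}.
\]
\end{lem}

\begin{proof}[Proof of \eqref{eq:many}]
Changing one observation changes $N(r)$ by at most $k$. By the bounded differences inequality \cite{McD},
\[
\max_r|N(r)-EN(r)|\le k^{3/2}\log k
\]
except with probability at most $2me^{-2\log^2k}$. The exceptional event can be ignored, because $\sum_e\one_{B_e}\le R$.

Suppose that $B_e$ occurs and $R>r_*$. Let $r_*/2\le r\le R$ satisfy $Z_e\ge u_r$. By \eqref{eq:crit}, $N(r)\le N_e^+(r)+2k<r+2k$, while $N(R)=R$. Hence, with $\kappa=Ck^{-0.05}\log k$,
\[
1-\kappa\le\alpha f(u_R)\le\alpha f(u_r)\le1+\kappa .
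\]
All such $r$, including $R$, therefore belong to the nonrandom set
\[
J=\{r\ge r_*/2:|\alpha f(u_r)-1|\le\kappa\},
\]
which is an interval of integers $[r_-,r_+]$. We may assume that $J$ is nonempty and $r_+>r_*$, since otherwise there is nothing to bound.

Integrating Lemma \ref{lem:slope} and using $u_1\le C\sqrt{\log k}$ gives $\log(t_{r_+}/t_{r_-})\lesssim\kappa$. By admissibility, $r_+/r_--1\lesssim\kappa$ as well. In particular $r_--1\ge r_*/2$. Since $r_--1\notin J$, we conclude that $u_{r_+}\le Z_e<u_{r_--1}$.

The density of $Z_e$ is at most $\phi$ on the positive axis, so the contribution of $e$ is at most
\[
\frac{t_{r_+}-t_{r_--1}}{2r_-}\lesssim\frac\kappa m .
\]
Summing over at most $2m$ pairs finishes the proof.
\end{proof}

\section{Concluding remarks}

We showed that the worst-case FDR of the BH procedure for all pairwise comparisons of independent normal means tends to the nominal level as the number of groups grows. No condition is placed on the means or on the ratios of the sample sizes. For distinct means, the worst-case directional FDR tends to half the nominal level. The logarithmic correction of \cite{BY01} is thus unnecessary in the limit for one-way layouts, while some correction is needed for general correlated means.

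Our argument does not prove that $\FDR\le\alpha$ for every $k$ and every mean vector, and it gives no useful numerical bound for moderate $k$. We also have not tracked the dependence of $C$ on $\alpha$. By Proposition \ref{prop:sharp}, an exact bound would be sharp for each $k$, so a proof of it cannot treat the omitted comparisons as an error term.

\appendix
\section{Proof of Lemma \ref{lem:stud}}

Put $\delta=k^{-2/9}$. The chi-square tail bound gives
\[
P(|S-1|>\delta)\le2e^{-\nu\delta^2/8}\le\epsilon:=2\exp(-k^{1/18}/8).
\]
By the definition of $q_r$, $E\,\Pb(Sq_r)=\alpha r/(2m)$. Thus $\alpha/(2m)\le\Pb(q_r/2)+\epsilon$, which implies $q_r\le C\sqrt{\log k}$.

By the second bound in \eqref{eq:tail}, $\log\Pb(sq_r)$ varies by at most $C\delta\log k$ over $|s-1|\le\delta$. For every such $s$ and every $r$, it follows that
\[
\frac{\alpha r}{2m}=\big(1+O(\delta\log k)\big)\Pb(sq_r)+O(\epsilon).
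\]
Since $\delta\log k+m\epsilon=o(k^{-1/5})$, the sequence $(sq_r)$ is admissible. \qed

\section{Proof of Lemma \ref{lem:slope}}

Differentiating $\Pb(v)f(v)=\int_v^\infty\ell\phi$ gives
\[
\frac{d\log f(v)}{d\log\Pb(v)}=\frac{\ell(v)}{f(v)}-1 .
\]
As $\ell$ is nondecreasing on $[0,\infty)$, we have $\ell\le f$, and so $f$ is nondecreasing.

Put $\beta=\alpha^{-1/4}>1$ and suppose that $f(v)\ge\beta^2$. If $\ell(v)\le\beta$, then $\ell(v)/f(v)\le1/\beta$, which is enough.

Otherwise $v>0$, since $\ell(0)\le1$. The function $\ell$ is a positive combination of exponentials, so $\log\ell$ is convex, and $\log\ell(z)/z$ is nondecreasing for $z>0$. For $z\ge v$ we obtain
\[
\ell(z)\ge\ell(v)^{z/v}\ge\ell(v)\Big(1+\frac{z-v}{v}\log\beta\Big).
\]
The mean excess $\phi(v)/\Pb(v)-v$ is positive, continuous and asymptotic to $1/v$, so it is at least $c/(1+v)$. Averaging the last display over the normal tail gives $f(v)/\ell(v)\ge1+c/(1+v)^2$, and the lemma follows. \qed

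\end{document}
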